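# Lax Grids and Globular Sums via Retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem that $(\infty,n)$-categories are the univalent Segal sheaves on lax grids, and that the Gray product corresponds to Day convolution. Every globular sum of dimension at most $n$ is a retract of an $n$-dimensional grid, and the equivalence is restriction along the resulting inclusion. An appendix proves directly the one case of the pasting theorem that we need.

## 1. Introduction

In this note an *$n$-category* is an $(\infty,n)$-category, with $0\le n\le\infty$, and a *category* is an $(\infty,1)$-category. We write $\mathrm{Cat}_n$ for the category of $n$-categories and $\mathrm{Cat}_n^{\mathrm{fl}}$ for its flagged, or non-univalent, version [AF].

**The Gray product.** The Gray product $\otimes$ is the monoidal structure whose internal homs classify lax and oplax transformations. Its strict version is constructed in [ABS, S], and the strict powers of the arrow $[1]$ are the *lax cubes*. Campion showed that these determine the weak version.

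**Theorem 1.1** ([C3, Theorem A, Theorem 4.1, Example 4.3]). *Each of $\mathrm{Cat}_\infty$ and $\mathrm{Cat}_\infty^{\mathrm{fl}}$ has a unique biclosed monoidal structure for which the canonical functor from the lax cubes is monoidal.*

**Lax grids.** It is then natural to ask which presheaves on cubes are $\infty$-categories. Gepner and Heine [GH] answer this by conditions that involve globes. The paper [LG] gives a purely cubical answer, using the category $\mathrm{Grid}_n$ of *lax grids* $[a_1]\otimes\cdots\otimes[a_n]$ and imposing only Segal and completeness conditions. This is the weak form of the theorem of Al-Agl, Brown and Steiner [ABS].

### 1.1 Main result

We reprove the main theorem of [LG], including its flagged form.

**Theorem A.** *For $0\le n\le\infty$, the cubical nerve gives equivalences*
$$\mathrm{Cat}_n^{\mathrm{fl}}\simeq \mathrm{Shv}(\mathrm{Grid}_n),\qquad \mathrm{Cat}_n\simeq \mathrm{Shv}(\mathrm{Grid}_n)^{\mathrm{univ}}.$$
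*For $n=\infty$ both are monoidal, for the Gray product on the left and the reflection of Day convolution on the right.*

### 1.2 Proof idea

The proof in [LG] builds an inverse to the nerve through $n$-uple categories. It checks the unit and counit by induction on boundaries, using an analysis of $n$-dimensional fold maps and pushout squares in three categories of sheaves.

Here the inverse is a restriction functor. Presheaves on $\mathrm{Grid}_n$ extend uniquely to retracts of grids, and these retracts include Joyal's category $\Theta_n$. Restriction to $\Theta_n$ therefore exists, and its right adjoint, the cubical nerve, is automatically fully faithful. Three things remain to be shown.

1. Restriction preserves Segal sheaves (Corollary 3.4).
2. It is conservative on Segal sheaves (Proposition 3.6).
3. The nerve preserves Segal sheaves (Proposition 4.1).

The first two come from cutting a cylinder into three parts (Lemmas 3.2 and 3.5). Both constructions use only equations between strict functors, so no coherences need to be checked. The second construction also handles univalence.

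The third statement follows at once from Campion's pasting theorem [C2], on which [LG] also relies. With that theorem granted, the proof is complete at the end of Section 4. Appendix A proves the third statement directly, and so removes this dependence. We use no result of [LG], and only the uniqueness half of Theorem 1.1.

**Earlier work.** Campion [C1], following Campbell and Maehara, showed that globular sums are retracts of cubes by treating suspensions and wedges in turn. His cubes have unbounded dimension. We follow his plan, but grids let us keep the dimension fixed, and we show that the suspensions and wedges are colimits of Segal sheaves. Lax homotopies are also used to build retractions in [GH].

Cutting a square into a globe and two commuting squares is the unfolding of [ABS], which also appears in [LG]. Lemma 3.5 is a weak form of Loubaton's formula for the cylinder on a suspension [L1, Theorem 2.3.1.1]. He uses such formulas to treat completeness in [L2]. Credits for the appendix are given there.

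### 1.3 Conventions

Presheaves take values in spaces. We write $\mathrm{pt}=[0]$ and $\partial[1]=\mathrm{pt}\sqcup\mathrm{pt}$. The wedge $\vee$ of bipointed objects glues the second base point of one to the first base point of the next. We order the factors of $\otimes$ by the Koszul sign rule, which is opposite to the order in [LG]. This reverses the monoidal structures on both sides of Theorem A and changes nothing else. Until Section 4.3, $n$ is finite.

## 2. The two models

### 2.1 $\Theta_n$-spaces

The suspension $\Sigma A$ of a strict $\infty$-category $A$ has two objects, with $A$ as the hom from the first to the second. Put $\Theta_0=\{\mathrm{pt}\}$. Let $\Theta_n$ be the full subcategory of strict $n$-categories on the wedges $\Sigma\theta_1\vee\cdots\vee\Sigma\theta_m$ with $m\ge0$ and $\theta_i\in\Theta_{n-1}$. The *globes* are $D_k=\Sigma^k\mathrm{pt}$.

For a presheaf $Y$ on $\Theta_n$ and $x,y\in Y(\mathrm{pt})$, let $Y(x,y)$ be the presheaf on $\Theta_{n-1}$ sending $\theta$ to the fiber of $Y(\Sigma\theta)\to Y(\mathrm{pt})^2$ over $(x,y)$. Following Rezk [R2], we define inductively, with no condition for $n=0$:

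- $Y$ is a *Segal sheaf* if it takes the wedges above to fiber products over $Y(\mathrm{pt})$ and every $Y(x,y)$ is a Segal sheaf.
- A Segal sheaf $Y$ is *univalent* if the Segal space $Y([\bullet])$ is complete and every $Y(x,y)$ is univalent.

Then $\mathrm{Cat}_n^{\mathrm{fl}}=\mathrm{Shv}(\Theta_n)$, and $\mathrm{Cat}_n$ is its full subcategory of univalent objects. For $n=\infty$ one takes limits along the restriction functors.

### 2.2 $\mathrm{Grid}_n$-spaces

We use three standard facts about strict $\infty$-categories [S; AM, Appendix A and Corollary B.6.6].

- **(S1)** The Gray product is biclosed, has unit $\mathrm{pt}$, and adds dimensions.
- **(S2)** There is a natural isomorphism $\Sigma A\cong(A\otimes[1])\sqcup_{A\otimes\partial[1]}\partial[1]$.
- **(S3)** The duality $\mathrm{op}$, which reverses odd-dimensional cells, satisfies $(A\otimes B)^{\mathrm{op}}\cong B^{\mathrm{op}}\otimes A^{\mathrm{op}}$ naturally.

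**Definition 2.1.** Let $\mathrm{Grid}_n$ be the full subcategory of strict $n$-categories on the objects $[a_1]\otimes\cdots\otimes[a_n]$. A presheaf $X$ on it is a *Segal sheaf* if $X(A\otimes[\bullet]\otimes B)$ is a Segal space for all grids $A,B$ with $\dim A+\dim B<n$. It is *univalent* if all these Segal spaces are complete. We abbreviate $\mathcal G_n=\mathrm{Shv}(\mathrm{Grid}_n)$.

In [LG] the Segal condition is written as a single limit over the poset of unit cubes of a grid. That poset is a product over the $n$ directions, so the two formulations agree.

The maps defining the Segal condition are stable under tensoring with grids. Day convolution therefore gives associative products
$$\otimes\colon\mathcal G_p\times\mathcal G_q\to\mathcal G_n\qquad(p+q\le n)$$
that preserve colimits in each variable. We omit from the notation the functor $-\otimes\mathrm{pt}\colon\mathcal G_p\to\mathcal G_n$, which is left adjoint to restriction.

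By (S1), representable presheaves are Segal sheaves. For the same reason, the inclusion of grids extends to a *realization* functor from $\mathcal G_n$ to strict $\infty$-categories, which preserves colimits and $\otimes$.

**Definition 2.2.** Let $K_n\subseteq\mathcal G_n$ be the full subcategory of retracts of grids.

Realization is fully faithful on grids, and hence on $K_n$. We thus also regard $K_n$ as a full subcategory of strict $n$-categories. As it is the idempotent completion of $\mathrm{Grid}_n$, we have $\mathrm{PSh}(K_n)\simeq\mathrm{PSh}(\mathrm{Grid}_n)$.

**Definition 2.3.** For $B\in\mathcal G_{n-1}$, put
$$\Sigma B=(B\otimes[1])\sqcup_{B\otimes\partial[1]}\partial[1]\ \in\mathcal G_n .$$

As a functor to bipointed objects, $\Sigma$ preserves colimits. Its right adjoint sends $(X,x,y)$ to the sheaf $X(x,y)\in\mathcal G_{n-1}$ whose value at $Q$ is the fiber of $X(Q\otimes[1])\to X(Q)^2$ over the constant pair $(x,y)$. By (S2), realization takes $\Sigma$ to the strict suspension.

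## 3. Retracts of lax grids

### 3.1 Suspensions and wedges

Let $Q$ be a grid, with least object $\bot$ and greatest object $\top$. A *homotopy* from $f$ to $g$ is a map $Q\otimes[1]\to Q$ restricting to $f$ and $g$ on the two ends. Homotopies compose, by gluing them to a map on $Q\otimes[2]$ and restricting to the long edge.

**Lemma 3.1.** *There are homotopies $h^-$ from $\mathrm{const}_\bot$ to $\mathrm{id}_Q$ and $h^+$ from $\mathrm{id}_Q$ to $\mathrm{const}_\top$.*

*Proof.* For $Q=[a]$ this is clear, since the target is a poset. For $Q=A\otimes B$, compose $A\otimes h_B^+$ with
$$A\otimes B\otimes[1]\longrightarrow A\otimes[1]\xrightarrow{\ h_A^+\ }A\xrightarrow{\ A\otimes\top\ }A\otimes B .$$
For $h^-$, compose the analogous homotopies in the other order. ∎

**Lemma 3.2.** *For $Q\in\mathrm{Grid}_{n-1}$, the quotient map $Q\otimes[1]\to\Sigma Q$ in $\mathcal G_n$ has a section taking the base points to $(\bot,0)$ and $(\top,1)$. In particular, $\Sigma Q\in K_n$.*

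*Proof.* Consider the diagrams of grids
$$Z=\big(\mathrm{pt}\leftarrow Q\to Q\otimes[1]\leftarrow Q\to\mathrm{pt}\big),$$
$$Z'=\big(\mathrm{pt}\leftarrow Q\otimes[0,1]\to Q\otimes[3]\leftarrow Q\otimes[2,3]\to\mathrm{pt}\big).$$
The colimit of $Z$ is $\Sigma Q$. The edges $12$ and $03$ of $[3]$ induce maps $\iota,\ell\colon Z\to Z'$. Collapsing $[0,1]$ and $[2,3]$ induces $\sigma\colon Z'\to Z$. Define $\rho\colon Z'\to Z$ on the three parts of $Q\otimes[3]$ by $h^-$ into $Q\otimes\{0\}$, the identity, and $h^+$ into $Q\otimes\{1\}$. Then
$$\sigma\iota=\rho\iota=\sigma\ell=\mathrm{id}_Z .$$

Now take colimits in $\mathcal G_n$. The map $\iota$ becomes invertible, by the Segal condition for $Q\otimes[3]$. Hence $\rho\simeq\sigma$, and $\rho\ell$ induces the identity of $\Sigma Q$.

On the two copies of $Q$ in $Z$, the map $\rho\ell$ is constant at $\bot$ and at $\top$. It therefore factors through the subdiagram
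$$\mathrm{pt}=\mathrm{pt}\xrightarrow{(\bot,0)}Q\otimes[1]\xleftarrow{(\top,1)}\mathrm{pt}=\mathrm{pt},$$
whose colimit is $Q\otimes[1]$. This factorization is the required section. ∎

**Proposition 3.3.** *If $A_1,\dots,A_m\in K_{n-1}$, then the wedge $\Sigma A_1\vee\cdots\vee\Sigma A_m$, formed in $\mathcal G_n$, lies in $K_n$.*

*Proof.* By functoriality we may assume that each $A_i$ is a grid, with side lengths $\vec a_i\in\mathbb N^{n-1}$. Let $Q$ be the grid with side lengths $\vec a_1+\cdots+\vec a_m$. Place the $A_i$ along its diagonal, so that the greatest object of $A_i$ is the least object of $A_{i+1}$. Each $A_i$ is a retract of $Q$, since intervals are retracts in $\Delta$.

By Lemma 3.2, the composite
$$\Sigma A_i\to A_i\otimes[1]\to Q\otimes[i-1,i]\to A_i\otimes[1]\to\Sigma A_i$$
is the identity. The inclusions of $\Sigma A_i$ and $\Sigma A_{i+1}$ agree at their common base point, and the retractions are constant on each $Q\otimes\{i\}$. So, in the ordinary category $K_n$, the diagram
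$$\Sigma A_1\leftarrow\mathrm{pt}\to\Sigma A_2\leftarrow\cdots$$
is a retract of
$$Q\otimes[0,1]\leftarrow Q\otimes\{1\}\to Q\otimes[1,2]\leftarrow\cdots.$$
The colimit of the latter in $\mathcal G_n$ is the grid $Q\otimes[m]$. ∎

Realization takes this wedge to the strict wedge of the strict suspensions. By induction, $\Theta_n\subseteq K_n$, and the suspensions and wedges defining its objects agree with those of $\mathcal G_n$. We obtain a restriction functor
$$r\colon\mathrm{PSh}(\mathrm{Grid}_n)\simeq\mathrm{PSh}(K_n)\longrightarrow\mathrm{PSh}(\Theta_n).$$

**Corollary 3.4.** *If $X\in\mathcal G_n$, then $(rX)(x,y)\simeq r(X(x,y))$, and $rX$ is a Segal sheaf.*

*Proof.* We have $rX(\theta)=\mathrm{Map}_{\mathcal G_n}(\theta,X)$. So $rX$ takes wedges to fiber products, and the formula for homs is the adjunction for $\Sigma$. These homs are Segal sheaves by induction on $n$. ∎

### 3.2 Cylinders on suspensions

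**Lemma 3.5.** *Naturally in $B\in\mathcal G_{n-2}$, the object $\Sigma B\otimes[1]$ of $\mathcal G_n$ is a retract of the colimit of a diagram*
$$\Sigma B\vee[1]\ \longleftarrow\ \Sigma B\ \longrightarrow\ \Sigma(B\otimes[1])\ \longleftarrow\ \Sigma B\ \longrightarrow\ [1]\vee\Sigma B .$$

*Proof.* For a map $u\colon E\to F$ in $\mathcal G_2$, put
$$B\ltimes u=(B\otimes F)\sqcup_{B\otimes E}E.$$
This preserves colimits in the arrow $u$. For the inclusion $u_m\colon\partial[1]\otimes[m]\to[1]\otimes[m]$, we have $B\ltimes u_m=\Sigma B\otimes[m]$.

The square $[1]\otimes[1]$ has one non-identity 2-cell, from $p'=(00\to01\to11)$ to $p=(00\to10\to11)$. Let $\rho\colon[1]\otimes[3]\to[1]\otimes[1]$ be the following diagram, whose outer squares commute:
$$\begin{array}{ccccccc}
00&=&00&=&00&\to&01\\
\downarrow&&{\scriptstyle p}\downarrow\ &\Leftarrow&\ \downarrow{\scriptstyle p'}&&\downarrow\\
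10&\to&11&=&11&=&11.
\end{array}$$
The three squares compose to the original one. Thus $\rho$ is a map $u_3\to u_1$ that is left inverse to the long edge $u_1\to u_3$.

By the Segal condition, $u_3$ is the colimit of its three squares, glued along the two inner edges. On these five pieces, $\rho$ factors through the following inclusions of subsheaves of $[1]\otimes[1]$:
$$\big(\{0\}\sqcup[1,2]\subset[2]\big)\leftarrow\big(\partial[1]\subset[1]\big)\to\big(\partial[1]\subset D_2\big)\leftarrow\big(\partial[1]\subset[1]\big)\to\big([0,1]\sqcup\{2\}\subset[2]\big).$$
Hence $u_1$ is a retract of the colimit of this diagram of arrows.

Apply $B\ltimes-$. The second and fourth terms become $\Sigma B$ by definition. Since $[2]=[1]\vee[1]$, the outer terms become $\Sigma B\vee[1]$ and $[1]\vee\Sigma B$. Since $D_2=\Sigma[1]$ in $\mathcal G_2$ by Lemma 3.2, the middle term becomes $B\otimes[1]\otimes[1]$ with both ends $B\otimes[1]\otimes\{i\}$ collapsed to points. This is $\Sigma(B\otimes[1])$. ∎

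**Proposition 3.6.** *The globes $D_0,\dots,D_n$ generate $\mathcal G_n$ under colimits. In particular, $r$ is conservative on $\mathcal G_n$.*

*Proof.* Let $\mathcal W_n\subseteq\mathcal G_n$ be the closure of these globes under colimits. It is closed under retracts. It contains $\Sigma\mathcal W_{n-1}$ and the image of $\mathcal W_{n-1}$.

We have $D_0\otimes[1]=D_1$. Lemma 3.5 with $B=D_{k-1}$ then shows inductively that $D_k\otimes[1]\in\mathcal W_{k+1}$. It follows that $\mathcal W_{n-1}\otimes[1]\subseteq\mathcal W_n$. So $\mathcal W_n$ contains every cube of dimension at most $n$, and these cubes generate $\mathcal G_n$ by the Segal condition. ∎

## 4. Comparing the two models

### 4.1 The cubical nerve

The right adjoint of $r$ is right Kan extension along $\Theta_n\subseteq K_n$. It is the *cubical nerve*
$$(NY)(Q)=\mathrm{Map}_{\mathrm{PSh}(\Theta_n)}(Q,Y).$$
It is fully faithful because $\Theta_n\subseteq K_n$ is a full subcategory.

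**Proposition 4.1.** *If $Y\in\mathrm{Shv}(\Theta_n)$, then $NY$ is a Segal sheaf.*

This says that $A\otimes[m]\otimes B$ remains, in $\mathrm{Shv}(\Theta_n)$, the iterated pushout of the subgrids $A\otimes[i-1,i]\otimes B$. Campion's pasting theorem [C2, Theorem C] states that a strict pushout square of categories free on torsion-free complexes, with one leg a folk cofibration and the other a monomorphism, is a pushout in $\mathrm{Shv}(\Theta_n)$. The proposition is a special case. Appendix A gives an independent proof.

**Theorem 4.2.** *The functors $r\colon\mathcal G_n\rightleftarrows\mathrm{Shv}(\Theta_n):N$ are inverse equivalences.*

*Proof.* The adjunction restricts to Segal sheaves by Corollary 3.4 and Proposition 4.1. Its counit is invertible. By a triangle identity, $r$ inverts the unit, so the unit is invertible by Proposition 3.6. ∎

### 4.2 Univalence

**Proposition 4.3.** *A sheaf $X\in\mathcal G_n$ is univalent if and only if $rX$ is univalent.*

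*Proof.* Suppose that $X$ is univalent. Each $X(x,y)$ is then univalent, because complete Segal spaces are closed under limits. So $rX$ is univalent by Corollary 3.4 and induction on $n$.

For the converse, call $X$ *complete* if $rX$ is univalent. Let $j\colon J\to\mathrm{pt}$ be the map in $\mathcal G_1=\mathrm{Shv}(\Delta)$ from the walking isomorphism, whose local objects are the complete Segal spaces [R1]. By Corollary 3.4, $X$ is complete exactly when it is local for all $\Sigma^kj$ with $k<n$.

Let $\mathcal V_n$ be the class of maps in $\mathcal G_n$ for which all complete sheaves are local. It is closed under colimits of arrows, cobase change, composition and retracts. It contains $\Sigma\mathcal V_{n-1}$ and the image of $\mathcal V_{n-1}$, since homs and restrictions of complete sheaves are complete.

We claim that $\Sigma^kj\otimes[1]\in\mathcal V_{k+2}$. For $k=0$, the map $j\otimes[1]$ is the composite
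$$J\otimes[1]\longrightarrow\Sigma J\xrightarrow{\ \Sigma j\ }[1],$$
whose first factor is a cobase change of $j\sqcup j$. The inductive step is Lemma 3.5, applied to the map $\Sigma^{k-1}j$.

By the claim, if $X\in\mathcal G_n$ is complete, then so is $X(-\otimes[1])\in\mathcal G_{n-1}$. By (S3), precomposition with $\mathrm{op}$ is an autoequivalence of $\mathcal G_n$. It commutes with $r$, and so preserves completeness. Conjugating by it shows that $X([1]\otimes-)$ is also complete.

Iterating, we find that the Segal space $X(A\otimes[\bullet]\otimes B)$ is complete whenever $A$ and $B$ are cubes. For general grids it is a limit of such Segal spaces. Hence $X$ is univalent. ∎

### 4.3 The main theorem

*Proof of Theorem A.* For finite $n$, combine Theorem 4.2 and Proposition 4.3.

The inclusions $\Theta_n\subseteq K_n$ are compatible as $n$ varies, so the functors $r$ commute with restriction from $n$ to $n-1$. Passing to limits gives equivalences
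$$\mathcal G_\infty\simeq\mathrm{Cat}^{\mathrm{fl}}_\infty,\qquad \mathcal G_\infty^{\mathrm{univ}}\simeq\mathrm{Cat}_\infty .$$
The first takes the sheaf represented by a grid to that grid, so its inverse is the cubical nerve.

The Segal maps and the maps $A\otimes j\otimes B$ are stable under tensoring with grids on either side. Day convolution therefore reflects to biclosed monoidal structures on $\mathcal G_\infty$ and $\mathcal G_\infty^{\mathrm{univ}}$, for which the functors from $\mathrm{Grid}_\infty$ are monoidal. Transported to $\mathrm{Cat}_\infty^{\mathrm{fl}}$ and $\mathrm{Cat}_\infty$, they make the canonical functors from the lax cubes monoidal. By the uniqueness in Theorem 1.1, they are the Gray products. ∎

## Appendix A. Pasting in a lax grid

We prove Proposition 4.1 without the pasting theorem. The plan of adding cells in order of their support, using a contractible poset of decompositions, is Campion's [C2]. The level at which we decompose is the frame dimension, as in [Ch]. Lemma A.1 is a standard kind of statement in Steiner's theory [S]. The shortcut here is Lemma A.2, which writes all the decompositions of a cell as a product.

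We use three known results.

- Let $G\colon\Delta^n\to\Theta_n$ send $(b_0,\dots,b_{n-1})$ to the wedge of $b_0$ copies of $\Sigma G(b_1,\dots,b_{n-1})$. Then $G^*$ is fully faithful on $\mathrm{Shv}(\Theta_n)$, and its values are Segal in each variable [H, Corollary 4.2].
- Segal spaces are local for inner anodyne maps of simplicial sets [JT, §3].
- Maps from a globular sum to a grid are the maps of their cellular chain complexes that preserve augmentations and non-negative chains [S].

### A.1 Cells and layers

Fix $Q=[a_1]\otimes\cdots\otimes[a_n]$. Its chain complex has as basis the *cubes* $x=(x_1,\dots,x_n)$, where $x_i$ is a vertex or the midpoint of an edge of $[a_i]$. For $x\ne y$, let $i$ be the first index at which they differ, and let $e$ be the number of edges among $x_1,\dots,x_{i-1}$. Put $x<y$ if $(-1)^e(y_i-x_i)>0$. This is a total order.

If $u$ is a facet of $y$, we say that $y$ *produces* $u$ when $y<u$, and *consumes* $u$ when $y>u$. The Koszul rule says that $dy$ is the sum of the facets produced minus the sum of those consumed. Every cube of positive dimension produces some facet. We also have:

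$(\ast)$ If $u$ is a proper face of $x$, then $u$ is a facet of a face $y$ of $x$ such that $y<u$ if and only if $x<u$.

To obtain $y$, replace $u_i$ by $x_i$ at the first index where $u$ and $x$ differ.

A *cell* $\mu$ of $Q$ is a family of non-negative $k$-chains $\mu_k^\pm$, for $0\le k\le n$, such that the $\mu_0^\pm$ are vertices, $\mu_n^-=\mu_n^+$, and $d\mu_{k+1}^\pm=\mu_k^+-\mu_k^-$. Its *support* $S$ is the set of faces of the cubes occurring in these chains. A *$k$-layer* of $\mu$ is a non-negative $k$-chain of the form $\mu_k^-+dw$, with $w$ a chain on $S$. For a chain $c$ and a set $I$ of cubes, $c|_I$ denotes the part of $c$ lying in $I$.

**Lemma A.1.** *Layers have all coefficients in $\{0,1\}$, and every cube of $S$ occurs in a layer. For a $(k+1)$-layer $c$ and a $k$-cube $u$,*
$$\mu_k^-(u)+\#\{\text{producers of }u\text{ in }c\}=\mu_k^+(u)+\#\{\text{consumers of }u\text{ in }c\}\le1.\tag{1}$$

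*Proof.* Count with multiplicity. The equality in (1) holds because $dc=\mu_k^+-\mu_k^-$. Its common value is the coefficient of $u$ in
$$m=\mu_k^-+d(c|_{\{y<u\}}).$$
This chain is a layer. Indeed, the set $\{y<u\}$ contains all producers of a $k$-cube $u'\le u$, so $m(u')\ge\mu_k^+(u')$. It contains no consumer of a $k$-cube $u'>u$, so in that case $m(u')\ge\mu_k^-(u')$.

A $0$-layer is a vertex, as its augmentation is $1$. If $k$-layers have coefficients at most $1$, then (1) follows. This in turn bounds the coefficients of $(k+1)$-layers, since each $(k+1)$-cube produces a facet.

Finally, the $\mu_k^\pm$ are layers, and if $u$ is a facet of a cube of $c$, then $u$ occurs in $m$. So every cube of $S$ occurs in a layer, by descending induction. ∎

Let $S_{>k}$ be the set of cubes of $S$ of dimension greater than $k$. Call $I\subseteq S_{>k}$ *clopen* if both $I$ and its complement $I^c$ are closed under taking faces within $S_{>k}$. Restriction to such an $I$ commutes with $d$ on chains of $S$ of degree at least $k+2$. This has two consequences for $(k+1)$-layers $c,c'$:

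- $c|_I+c'|_{I^c}$ is again a layer;
- the chain $m_k(I)=\mu_k^-+d(c|_I)$ does not depend on $c$.

Call a clopen set $I$ a *$k$-cut* if $m_k(I)$ is non-negative, and hence a layer. By (1), this means that whenever a $k$-cube has both a producer and a consumer in $c$, and $I$ contains the consumer, $I$ also contains the producer. So the $k$-cuts are closed under unions and intersections, and they include $\emptyset$ and $S_{>k}$. Let $L_k$ be the nerve of their poset. For $k=n$ we set $m_n(\emptyset)=\mu_n^-$.

### A.2 Decompositions of a cell

Let $R=G^*Q$, an $n$-uple simplicial set. An element $z\in R_{\vec b}$ is a family of non-negative $k$-chains $z(\vec\imath;v)$, for $0\le k\le n$. The indices are $\vec\imath=(i_0,\dots,i_{k-1})$ with $1\le i_j\le b_j$, and $0\le v\le b_k$, where $b_n=0$. The $0$-chains must be vertices, and
$$dz(\vec\imath,i;v)=z(\vec\imath;i)-z(\vec\imath;i-1).\tag{2}$$
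A simplicial operator in direction $j$ reindexes $v$ in degree $j$, and sums over intervals of values of $i_j$ in higher degrees.

Put $z_k(v)=\sum_{\vec\imath}z(\vec\imath;v)$. The *composite* of $z$ is the cell $\mu$ with $\mu_k^-=z_k(0)$ and $\mu_k^+=z_k(b_k)$. By (2),
$$z_k(v)=\mu_k^-+d\Big(\sum_{\vec\imath,\ i\le v}z(\vec\imath,i;0)\Big),\tag{3}$$
and the chain in parentheses is at most $\mu_{k+1}^-$. By non-negativity, all chains of $z$ lie in the support of $\mu$. We call this the support of $z$. Simplicial operators do not enlarge it.

Fix a cell $\mu$ with support $S$. Call a simplex $I_0\subseteq\cdots\subseteq I_b$ of $L_k$ *full* if $I_0=\emptyset$ and $I_b=S_{>k}$. The other simplices form a simplicial subset $\partial L_k$. Let
$$P_\mu=L_0\boxtimes\cdots\boxtimes L_{n-1}$$
be the external product, and let $\partial P_\mu$ consist of the multisimplices that fail to be full in some direction.

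**Lemma A.2.** *There is a map $P_\mu\to R$ that takes $\partial P_\mu$ to elements with support strictly smaller than $S$, and takes the remaining multisimplices bijectively onto the elements with composite $\mu$.*

*Proof.* Given chains of cuts $I^k_0\subseteq\cdots\subseteq I^k_{b_k}$, put $T^k_i=I^k_i\setminus I^k_{i-1}$ and
$$z(i_0,\dots,i_{k-1};v)=m_k(I^k_v)\big|_{T^0_{i_0}\cap\cdots\cap T^{k-1}_{i_{k-1}}}.\tag{4}$$
For every $(k+1)$-layer $c$ we have $d(c|_{T^k_i})=m_k(I^k_i)-m_k(I^k_{i-1})$. Restriction to $T^j_{i_j}$ with $j<k$ commutes with this boundary, so (2) holds. The formula is compatible with simplicial operators.

The cubes of dimension greater than $k$ in the support of $z$ lie in $I^k_{b_k}\setminus I^k_0$. So the support is smaller than $S$ unless all the chains are full. If they are all full, summing (4) shows that the composite is $\mu$.

Conversely, let $z$ have composite $\mu$. Its $i$-th *slice* in direction $k$ is its restriction to the edge $[i-1,i]\subseteq[b_k]$. Let $T^k_i$ be the set of cubes of dimension greater than $k$ in the support of this slice.

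In each degree $j>k$, the chains $\mu_j^\pm$ are the sums of those of the composites of the slices. Hence the $T^k_i$ cover $S_{>k}$, and a sum of $j$-layers, one from each slice, is a $j$-layer of $\mu$. If a cube lay in two of the $T^k_i$, Lemma A.1 would give such a sum with a coefficient at least $2$, which the same lemma forbids. So the $T^k_i$ partition $S_{>k}$. As each is closed under faces within $S_{>k}$, each is clopen.

Put $I^k_v=\bigcup_{i\le v}T^k_i$. By (3), $m_k(I^k_v)=z_k(v)\ge0$, so these sets form a full chain of cuts. The summand $z(\vec\imath;v)$ of $z_k(v)$ lies in $\bigcap_jT^j_{i_j}$, and these intersections are disjoint for different $\vec\imath$. Thus (4) holds.

For uniqueness, note that any full chains satisfying (4) give partitions of $S_{>k}$ whose parts contain the $T^k_i$ just constructed. The partitions therefore coincide. ∎

**Lemma A.3.** *If $S$ has more than one maximal cube for the face relation, then $\partial L_k\to L_k$ is inner anodyne for some $k<n$.*

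*Proof.* We first find a cut whose complement is not a cut. Every vertex of $S$ is a $0$-layer, so it is homologous in $S$ to $\mu_0^-$. Hence $S$ is connected, and some two maximal cubes meet. Let $k$ be the largest dimension of a face shared by two distinct maximal cubes. Then $S_{>k}$ is partitioned into clopen sets $C_x$, where $C_x$ consists of the faces of the maximal cube $x$ that lie in $S_{>k}$.

Let $u$ be a $k$-dimensional face of two maximal cubes $x<x'$. Choose $y\in C_x$ and $y'\in C_{x'}$ as in $(\ast)$. Each occurs in a layer, and splicing these layers along $C_x$ gives one containing both. By (1), $y$ and $y'$ are neither both producers nor both consumers of $u$. So $x<u<x'$, with $y$ producing and $y'$ consuming $u$. For clopen $I$, (1) now gives
$$m_k(I)(u)=\mathbf 1_I(y)-\mathbf 1_I(y').$$
If instead $u$ lies in at most one maximal cube, and $I$ is a union of sets $C_x$, then $m_k(I)(u)$ is $\mu_k^-(u)$ or $\mu_k^+(u)$.

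Fix one pair $x<x'$ as above and put $I=\bigcup_{t\le x}C_t$, the union over maximal cubes $t$. The two formulas show that $I$ is a cut, while $m_k(I^c)$ has a coefficient $-1$.

Next let $M$ be the union of the minimal nonempty $k$-cuts. If $M=S_{>k}$, then every cut would be a union of these disjoint minimal cuts, and its complement would be a cut. So $M\ne S_{>k}$. The inclusions $T\supseteq T\cap M\subseteq M$ then contract the nerve $Z$ of the poset of cuts $T$ other than $\emptyset$ and $S_{>k}$. In particular, a vertex inclusion $\Delta^0\to Z$ is anodyne.

Finally, $L_k=\Delta^0\star Z\star\Delta^0$ and $\partial L_k=(\Delta^0\star Z)\cup(Z\star\Delta^0)$. To a monomorphism $V\to W$, associate the inclusion
$$(\Delta^0\star V\star\Delta^0)\cup(\Delta^0\star W)\cup(W\star\Delta^0)\longrightarrow\Delta^0\star W\star\Delta^0 .$$
The monomorphisms for which this is inner anodyne form a weakly saturated class. The class contains each horn $\Lambda^p_i\to\Delta^p$, which is sent to $\Lambda^{p+2}_{i+1}\to\Delta^{p+2}$. So it contains $\Delta^0\to Z$. The source of the resulting inner anodyne map to $L_k$ is obtained from $\partial L_k$ by filling one horn $\Lambda^2_1$. ∎

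### A.3 Proof of Proposition 4.1

Let $Q=A\otimes[m]\otimes B$ with $m\ge1$, and let $Q_i=A\otimes[i-1,i]\otimes B$. Let $U\subseteq R$ be the union of the $G^*Q_i$. It is their iterated pushout along the walls $G^*(A\otimes\{i\}\otimes B)$. Since $G^*$ is fully faithful on Segal sheaves, it suffices to show that $G^*Y$ is local for $U\to R$.

Let $R^s$ be the union of $U$ and the elements whose support has at most $s$ cubes. This is a finite filtration from $R^0=U$ to $R$. By Lemma A.2, $R^{s-1}\to R^s$ is a cobase change of the coproduct of the inclusions $\partial P_\mu\to P_\mu$. Here $\mu$ runs over the cells whose support has $s$ cubes and lies in no $Q_i$. As these inclusions are monomorphisms, the square is also a pushout of presheaves of spaces.

Every cube lies in some $Q_i$, so each such support has more than one maximal cube. Choose $k$ as in Lemma A.3. Let $W$ be the external product of the $L_j$ with $j\ne k$, and let $W'\subseteq W$ be its non-full part. Then $\partial P_\mu\to P_\mu$ is the inclusion
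$$(\partial L_k\boxtimes W)\cup(L_k\boxtimes W')\longrightarrow L_k\boxtimes W .$$
Since $G^*Y$ is Segal in direction $k$, it is local for $\partial L_k\boxtimes V\to L_k\boxtimes V$ for every $V$. Taking $V=W'$ and $V=W$, cobase change and two-out-of-three show that it is local for $\partial P_\mu\to P_\mu$. Hence it is local for $U\to R$. ∎

## References

[ABS] F. A. Al-Agl, R. Brown, R. Steiner, *Multiple categories: the equivalence of a globular and a cubical approach*, Adv. Math. 170 (2002).

[AF] D. Ayala, J. Francis, *Flagged higher categories*, arXiv:1801.08973.

[AM] D. Ara, G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, Mém. Soc. Math. Fr. 165 (2020).

[C1] T. Campion, *Cubes are dense in (∞,∞)-categories*, arXiv:2209.09376.

[C2] T. Campion, *An (∞,n)-categorical pasting theorem*, arXiv:2311.00200.

[C3] T. Campion, *The Gray tensor product of (∞,n)-categories*, arXiv:2311.00205.

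[Ch] C. Chanavat, *A strengthened (∞,n)-categorical pasting theorem*, arXiv:2603.22242.

[GH] D. Gepner, H. Heine, *An oriented Street–Roberts conjecture*, arXiv:2606.29373.

[H] R. Haugseng, *On the equivalence between Θₙ-spaces and iterated Segal spaces*, Proc. Amer. Math. Soc. 146 (2018).

[JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[L1] F. Loubaton, *The complicial model of (∞,ω)-categories*, arXiv:2207.08504.

[L2] F. Loubaton, *Categorical theory of (∞,ω)-categories*, arXiv:2406.05425.

[LG] *The Gray product of (∞,n)-categories via lax grids*, arXiv:2606.27574.

[R1] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).

[R2] C. Rezk, *A Cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).

[S] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004).
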